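# A short proof of the eigenvalue law for the Cauchy process on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulczycki, Kwaśnicki, Małecki and Stós proved that the eigenvalues of $\sqrt{-d^2/dx^2}$ on $(-1,1)$ are simple and lie within $1/n$ of $n\pi/2-\pi/8$. We give a short, self-contained proof, which improves the error to $1/(8n^2)$ and determines its sign for every $n\ge1$. One Neumann series produces exact eigenfunctions, and Bessel's inequality shows that there are no others. The spectral theory of the half-line, on which the earlier proofs rest, follows as a corollary.

## 1. Introduction

Write $\hat f(\xi)=\int f(x)e^{-i\xi x}\,dx$. For a bounded open interval $J$, let $A_J$ be the self-adjoint operator in $L^2(J)$ defined by the form
$$
Q(f,g)=\frac1{2\pi}\int_{\mathbb R}|\xi|\,\hat f(\xi)\,\overline{\hat g(\xi)}\,d\xi .
$$
The form domain consists of all $f\in L^2(\mathbb R)$ that vanish outside $J$ and satisfy $Q(f,f)<\infty$. The space $C_c^\infty(J)$ is dense in it: shrink the support by a dilation, then mollify. Thus $A_J$ is the Friedrichs extension of $\sqrt{-d^2/dx^2}$ studied in [1], and $-A_J$ generates the Cauchy process killed on leaving $J$.

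The operator $A=A_{(-1,1)}$ has discrete spectrum $0<\lambda_1\le\lambda_2\le\cdots$, listed with multiplicity. Put
$$
\mu_n=\frac{n\pi}2-\frac\pi8 .
$$

**Theorem 1.** *All eigenvalues of $A$ are simple, and for every $n\ge1$,*
$$
0<(-1)^n(\lambda_n-\mu_n)<\frac1{8\lambda_n^2}<\frac1{8n^2}. \tag{1}
$$
*The $n$-th eigenfunction is even for odd $n$ and odd for even $n$.*

### Previous results

Kulczycki, Kwaśnicki, Małecki and Stós [1, Theorem 6 and (9.3)] proved simplicity and the bound $|\lambda_n-\mu_n|\le1/n$ for all $n$. Their theorem also states that
$$
1<\lambda_1<\tfrac{3\pi}8,\qquad 2\le\lambda_2\le\pi,\qquad 3.83<\lambda_3\le\tfrac{3\pi}2,\qquad |\lambda_n-\mu_n|<\tfrac\pi{10}\quad(n\ge4),
$$
and that the gaps exceed $0.69$, or $3\pi/10$ when one index is at least $4$. All of this follows at once from (1), which gives gaps larger than $\pi/2-1/4$.

The proof in [1] first solves the spectral problem on the half-line. It then glues two half-line eigenfunctions with a cutoff and estimates the nonlocal error. The first three eigenvalues require the bounds of Bañuelos and Kulczycki [2], and the bound $1/n$ uses computer calculations for $n\le6$.

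Kwaśnicki [3] extended the gluing argument to fractional Laplacians of all orders in $(0,2)$, using the half-line theory of [4]. Zhang [5] refined it and obtained the sharpest asymptotics known to me. For our operator they read
$$
\lambda_n=\mu_n+(-1)^n\left(\frac1{4\pi\mu_n^2}-\frac{\log\mu_n}{2\pi^2\mu_n^3}\right)+O(n^{-3}). \tag{2}
$$
Simplicity for all orders is due to Fall, Ghimenti, Micheletti and Pistoia [6]. Kwaśnicki [7] deduced it briefly from the fractional Pohozaev identity, by an argument that does not locate the eigenvalues.

### What is new

The main contribution is the proof, which is contained in Section 2. It treats all $n\ge1$ at once. It uses no half-line eigenfunctions, approximate eigenfunctions, boundary regularity, earlier eigenvalue bounds or numerical computation. Its tools are elementary complex analysis and the Paley–Wiener theorem. To my knowledge the explicit inequality (1) is also new, although its order and its sign for large $n$ follow from (2).

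Section 3 is not needed for Theorem 1. It recovers (2) and the half-line results [1, Theorems 2 and 3] from the same construction.

Several ingredients are borrowed. The Wiener–Hopf factor $E$ below is the function $e^B$ of [1], and counting eigenvalues by the heat trace also comes from [1]. Reducing a convolution eigenproblem on an interval to an integral equation and a phase condition is the method of Ukai [8], Pal'tsev [9], and Chigansky and Kleptsyna [10]. The saving here is that the reduction need not be carried out. We only verify that one formula gives eigenfunctions. The trace bound then settles completeness, numbering and simplicity together.

## 2. Proof of Theorem 1

By scaling, $L$ is an eigenvalue of $A$ exactly when $1$ is an eigenvalue of $A_{(-L,L)}$. We will construct an eigenfunction $f$ of the latter, with parity $\varepsilon=\pm1$, in the form
$$
(1-|\xi|)\hat f(\xi)=H(-i\xi)+\varepsilon H(i\xi),\qquad H(z)=e^{-Lz}\,\frac{Y(z)}{E(z)}. \tag{3}
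$$
The two terms on the right will be invisible to test functions on $(-L,L)$. The task is therefore to choose $E$, $Y$ and $L$ so that $\hat f$ is entire.

Let $\Omega=\mathbb C\setminus(-\infty,0]$. Logarithms and arguments are principal. Constants $C$ do not depend on the variables $z$ and $t$.

### Step 1. The factor $E$

Define
$$
E(z)=\exp\left(\frac1\pi\int_0^\infty\frac{\log(1+zs)}{1+s^2}\,ds\right),\qquad z\in\Omega .
$$
This function is holomorphic and has no zeros. It satisfies $E(\bar z)=\overline{E(z)}$, and $E(t)\ge1$ for $t>0$. The constant $\pi/8$ comes from
$$
\arg E(i)=\frac1\pi\int_0^\infty\frac{\arctan s}{1+s^2}\,ds=\frac\pi8. \tag{4}
$$

For $\xi>0$, closing the contour in the lower half-plane and taking the residue at $s=-i$ gives
$$
\frac1\pi\int_{\mathbb R}\frac{\log(1+i\xi s)}{1+s^2}\,ds=\log(1+\xi).
$$
This says that $E(i\xi)E(-i\xi)=1+\xi$. By analytic continuation,
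$$
E(z)E(-z)=1-iz\qquad(\operatorname{Im}z>0). \tag{5}
$$

Finally,
$$
C^{-1}(1+|z|)^{1/2}\le|E(z)|\le C(1+|z|)^{1/2}\qquad(z\in\Omega). \tag{6}
$$
The upper bound follows from $|1+zs|\le(1+|z|)(1+s)$. For $\operatorname{Im}z>0$, the lower bound then follows from (5) and $|1-iz|^2\ge1+|z|^2$. It extends to $\Omega$ by symmetry and continuity.

### Step 2. The correction $Y$

Fix $\varepsilon=\pm1$ and $L\ge1$. Consider the equation
$$
Y(z)=1+\varepsilon\int_0^\infty\frac{k(t)Y(t)}{t+z}\,dt,\qquad k(t)=\frac{t\,e^{-2Lt}}{\pi E(t)^2}. \tag{7}
$$

**Lemma 2.** *Equation (7) has a bounded holomorphic solution on $\Omega$, with $Y(\bar z)=\overline{Y(z)}$, such that:*

(a) *$|Y(z)-1|\le1/(5L)$ for $\operatorname{Re}z\ge0$, $z\ne0$.*

(b) *The phase $\delta_\varepsilon(L)=\arg Y(i)$ is continuous in $L$, and $0<-\varepsilon\delta_\varepsilon(L)<1/(8L^2)$.*

(c) *The function $z\mapsto Y(-z)$ extends continuously from the upper half-plane to the points $t>0$, where its imaginary part is $\varepsilon\pi k(t)Y(t)$.*

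*Proof.* For $\operatorname{Re}z\ge0$ we have $|t+z|\ge t$, so
$$
\int_0^\infty\frac{k(t)}{|t+z|}\,dt\le\frac1\pi\int_0^\infty e^{-2Lt}\,dt<\frac1{6L}.
$$
Hence the integral operator in (7) has norm less than $1/6$ on the bounded continuous real functions on $(0,\infty)$. In the same way, the operators for $L$ and $L'$ differ in norm by at most $|1/L-1/L'|/(2\pi)$. The Neumann series therefore gives a real solution on $(0,\infty)$ with $|Y|\le6/5$, depending continuously on $L$. The right side of (7) extends it holomorphically to $\Omega$, and the displayed estimate gives (a).

By (a), $Y(t)>0$ for $t>0$ and $\operatorname{Re}Y(i)\ge4/5$. Also,
$$
0<-\varepsilon\operatorname{Im}Y(i)=\int_0^\infty\frac{k(t)Y(t)}{1+t^2}\,dt\le\frac6{5\pi}\int_0^\infty te^{-2Lt}\,dt=\frac3{10\pi L^2}. \tag{8}
$$
Thus $0<-\varepsilon\delta_\varepsilon(L)\le3/(8\pi L^2)<1/(8L^2)$. Since $Y(i)$ is continuous in $L$ by (7), this proves (b).

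It remains to prove (c) and boundedness. The function $g=kY$ is holomorphic in the right half-plane, where $|g(z)|\le C|z|e^{-2\operatorname{Re}z}$. Cauchy's estimate on the disc $|z-t|\le t/2$ shows that $g'(t)$ is bounded for $t>0$. So $g$, extended by zero to $t\le0$, is Lipschitz on $\mathbb R$ and decays exponentially. For $z=x+iy$ with $y\ne0$, equation (7) gives
$$
\varepsilon\bigl(Y(-z)-1\bigr)=\int_{|s|>1}\frac{g(x+s)}{s-iy}\,ds+\int_{|s|<1}\frac{g(x+s)-g(x)}{s-iy}\,ds+2i\,g(x)\arctan\frac1y .
$$
All three terms are bounded, and they are continuous up to $y=0+$. There the first two are real and the third equals $i\pi g(x)$. ∎

### Step 3. Exact eigenfunctions

Let $H(z)=e^{-Lz}Y(z)/E(z)$ for $z\in\Omega$.

**Lemma 3.** *If $H(-i)+\varepsilon H(i)=0$, then $L$ is an eigenvalue of $A$, with an eigenfunction of parity $\varepsilon$.*

*Proof.* For $\operatorname{Im}z>0$ put
$$
N(z)=(1-iz)\bigl(H(-z)+\varepsilon H(z)\bigr)=e^{Lz}E(z)Y(-z)+\varepsilon(1-iz)H(z), \tag{9}
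$$
where the second equality uses (5). By (6) and the boundedness of $Y$,
$$
|N(z)|\le C(1+|z|)^{1/2}e^{L|\operatorname{Re}z|}. \tag{10}
$$
As $z\to\infty$ along the ray $\arg z=\pi/4$, equation (7) gives $Y(-z)\to1$. The first term on the right of (9) then tends to infinity and the second to zero, so $N\not\equiv0$.

*The function $N$ extends to an entire function.* By Lemma 2(c), it extends continuously to the points $t>0$, and
$$
\operatorname{Im}N(t)=\varepsilon\pi e^{Lt}E(t)k(t)Y(t)-\varepsilon t\,e^{-Lt}\frac{Y(t)}{E(t)}=0 .
$$
This cancellation is the reason for the choice of $k$. The first expression in (9) gives $N(-\bar z)=\varepsilon\overline{N(z)}$, so $N$ also has continuous real boundary values on $(-\infty,0)$. By Schwarz reflection, $N$ extends holomorphically to $\mathbb C\setminus\{0\}$, and (10) persists. In particular, the singularity at $0$ is removable. The extension satisfies $N(-z)=\varepsilon N(z)$.

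*Definition of $f$.* By hypothesis $N(i)=0$, and hence $N(-i)=0$. So $\Phi(z)=N(z)/(1+z^2)$ is entire, and
$$
|\Phi(z)|\le C(1+|z|)^{-3/2}e^{L|\operatorname{Re}z|}.
$$
The Paley–Wiener theorem states that an entire function which is $O(e^{L|\zeta|})$ and square integrable on $\mathbb R$ is the Fourier transform of an $L^2$ function vanishing outside $[-L,L]$. Thus $\Phi(i\xi)=\hat f(\xi)$ for such a function $f$. It is nonzero, has parity $\varepsilon$, and satisfies $Q(f,f)<\infty$. Identity (3) holds for $\xi>0$ by (9), and for $\xi<0$ by parity.

*The eigenvalue equation.* Take $v\in C_c^\infty(-L,L)$ and put $V(z)=\int\overline{v(x)}e^{zx}\,dx$. Then $V(i\xi)=\overline{\hat v(\xi)}$, and two integrations by parts give $|V(z)|\le C(1+|z|)^{-2}e^{L|\operatorname{Re}z|}$. By Plancherel's theorem and (3),
$$
\langle f,v\rangle-Q(f,v)=\frac1{2\pi}\int_{\mathbb R}H(i\xi)\bigl(V(-i\xi)+\varepsilon V(i\xi)\bigr)\,d\xi .
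$$
The function $H(z)\bigl(V(-z)+\varepsilon V(z)\bigr)$ is holomorphic in $\Omega$ and bounded by $C(1+|z|)^{-2}$ for $\operatorname{Re}z\ge0$. Closing the contour in the right half-plane shows that the integral is zero.

By density, $Q(f,v)=\langle f,v\rangle$ for all $v$ in the form domain. Hence $A_{(-L,L)}f=f$, and $x\mapsto f(Lx)$ is an eigenfunction of $A$ with eigenvalue $L$. ∎

### Step 4. Locating and counting the eigenvalues

Fix $n\ge1$ and take $\varepsilon=(-1)^{n+1}$. The interval $[\mu_n-\frac18,\mu_n+\frac18]$ lies in $(n,n\pi/2)$. By Lemma 2(b) and the intermediate value theorem, it contains a solution $L=L_n$ of
$$
L=\mu_n+\delta_\varepsilon(L), \tag{11}
$$
and
$$
0<(-1)^n(L_n-\mu_n)<\frac1{8L_n^2}<\frac1{8n^2}. \tag{12}
$$
By (4) and (11), the phase of $H(i)$ is $-L+\delta_\varepsilon(L)-\pi/8=-n\pi/2$ modulo $2\pi$. Therefore
$$
H(-i)=\overline{H(i)}=(-1)^nH(i)=-\varepsilon H(i).
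$$
By Lemma 3, the numbers $L_1<L_2<\cdots$ are eigenvalues of $A$, with eigenfunctions of the stated parities.

It remains to show that they exhaust the spectrum, counting multiplicity. Let $\varphi_j$ be orthonormal eigenfunctions for the $\lambda_j$. The mean of $|\xi|$ under the probability density $|\hat\varphi_j|^2/(2\pi)$ is $\lambda_j$. Bessel's inequality for $e^{i\xi x}$ in $L^2(-1,1)$ gives $\sum_j|\hat\varphi_j(\xi)|^2\le2$. So, by Jensen's inequality,
$$
\sum_je^{-t\lambda_j}\le\frac1{2\pi}\int_{\mathbb R}e^{-t|\xi|}\sum_j|\hat\varphi_j(\xi)|^2\,d\xi\le\frac2{\pi t}\qquad(t>0).
$$
Suppose that an entry $\lambda$ remains in the list $(\lambda_j)$ after one copy of each $L_n$ is deleted. Since $L_n<n\pi/2$,
$$
e^{-t\lambda}\le\frac2{\pi t}-\sum_{n\ge1}e^{-tn\pi/2}=\frac2{\pi t}-\frac1{e^{\pi t/2}-1}.
$$
As $t\downarrow0$, the left side tends to $1$ and the right side to $1/2$, a contradiction. Hence $\lambda_n=L_n$ for all $n$. Every eigenvalue is simple, and (12) is (1). This proves Theorem 1. ∎

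## 3. Consequences of the construction

In this section $L=\lambda_n$ and $\varepsilon=(-1)^{n+1}$.

### 3.1. Zhang's expansion

By (8), (11) and Lemma 2(a),
$$
(-1)^n(\lambda_n-\mu_n)=\frac1\pi\int_0^\infty\frac{te^{-2Lt}}{(1+t^2)E(t)^2}\,dt+O(L^{-3}).
$$
Differentiation under the integral sign and partial fractions give
$$
(\log E)'(t)=\frac{t/2-\pi^{-1}\log t}{1+t^2}.
$$
Since $E(0+)=1$, it follows that $(1+t^2)^{-1}E(t)^{-2}=1+\frac2\pi t\log t+O(t)$ on $(0,1)$. The range $t>1$ contributes an exponentially small amount. Thus
$$
(-1)^n(\lambda_n-\mu_n)=\frac1{4\pi L^2}-\frac{\log L}{2\pi^2L^3}+O(L^{-3}).
$$
As $L=\mu_n+O(n^{-2})$, this is (2).

### 3.2. A formula for the eigenfunctions

We now invert the Fourier transform in Lemma 3. (Zhang [5] also gives an exact representation of the eigenfunctions.) For $|x|\le L$,
$$
f(x)=\frac1\pi\operatorname{Im}\int_0^{i\infty}\frac{H(-z)+\varepsilon H(z)}{1+iz}\,e^{zx}\,dz .
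$$
Indent the path to pass to the right of $i$, and separate the two terms. Move the path of the $H(z)$ term to the positive real axis, and that of the $H(-z)$ term to the negative real axis. Each term is $O(|z|^{-3/2})$ at infinity in the quadrant concerned. Only the second move crosses the pole at $i$. We obtain
$$
f(x)=2\operatorname{Im}\bigl(H(-i)e^{ix}\bigr)-\frac1\pi\int_0^\infty\frac{tH(t)}{1+t^2}\bigl(e^{-tx}+\varepsilon e^{tx}\bigr)\,dt .
$$
By (5), $|E(i)|=\sqrt2$, so $2H(-i)=\sqrt2\,|Y(i)|\,e^{in\pi/2}$.

Put $u_n(x)=f(x-\lambda_n)/(\sqrt2\,|Y(i)|)$. This is an eigenfunction of $A_{(0,2\lambda_n)}$ with eigenvalue $1$. On that interval,
$$
u_n(x)=\sin\Bigl(x+\frac{n\pi}2-\lambda_n\Bigr)-r_n(x)-\varepsilon\,r_n(2\lambda_n-x), \tag{13}
$$
where
$$
r_n(x)=\frac1{\pi\sqrt2}\int_0^\infty\frac{Y(t)}{|Y(i)|}\,\frac{t\,e^{-tx}}{(1+t^2)E(t)}\,dt .
$$

### 3.3. The half-line

For $x>0$ define
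$$
\psi(x)=\sin\Bigl(x+\frac\pi8\Bigr)-r(x),\qquad r(x)=\frac1{\pi\sqrt2}\int_0^\infty\frac{t\,e^{-tx}}{(1+t^2)E(t)}\,dt .
$$
The substitution $s\mapsto1/s$ in the definition of $E$ shows that $\psi$ is the function $\psi_1$ of [1].

Let $X$ be the Cauchy process, and let
$$
P^J_tg(x)=\mathbf E_x\bigl[g(X_t);\ X_s\in J\text{ for all }s\le t\bigr].
$$
We use the standard facts recalled in [1, Section 2]: this semigroup is symmetric and strongly continuous on $L^2(J)$, has a bounded continuous kernel for each $t>0$, and equals $e^{-tA_J}$ for bounded $J$.

**Corollary 4** ([1, Theorems 2 and 3]). *Let $D=(0,\infty)$.*

(a) *For $\lambda,t>0$, we have $P_t^D[\psi(\lambda\,\cdot)]=e^{-\lambda t}\psi(\lambda\,\cdot)$ on $D$.*

(b) *The transform $Ug(\lambda)=\sqrt{2/\pi}\int_0^\infty g(x)\psi(\lambda x)\,dx$ extends from $C_c(D)$ to a unitary operator on $L^2(D)$. It satisfies $U^2=I$, and $UP^D_tU$ is multiplication by $e^{-\lambda t}$. Hence $U$ carries the generator to multiplication by $-\lambda$.*

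*Proof.* By (6), $r$ is bounded and decreases to zero. By Lemma 2(a), $r_n/r\to1$ uniformly. So (1) and (13) show that the $u_n$ are uniformly bounded, that $u_n\to\psi$ uniformly on bounded subsets of $D$, and that
$$
c_n:=\|u_n\|_2^2/\lambda_n\to1 .
$$

(a) The identity $P_t^{(0,2\lambda_n)}u_n=e^{-t}u_n$ holds at every point of $(0,2\lambda_n)$, since both sides are continuous. The paths of $X$ are bounded on $[0,t]$, so dominated convergence gives $P^D_t\psi=e^{-t}\psi$. Scaling gives the claim for all $\lambda$.

(b) The operator $A_{(0,2R)}$ has the complete orthogonal system of eigenfunctions $u_n(\lambda_nx/R)$, with eigenvalues $\lambda_n/R$ and squared norms $Rc_n$. For $g\in C_c(D)$, $t>0$ and large $R$,
$$
\langle P_t^{(0,2R)}g,g\rangle=\sum_{n\ge1}\frac{e^{-t\lambda_n/R}}{Rc_n}\left|\int_0^\infty g(x)\,u_n(\lambda_nx/R)\,dx\right|^2 .
$$
Write the sum as an integral over $\lambda>0$ by setting $n=\lceil2R\lambda/\pi\rceil$. For fixed $\lambda$, as $R\to\infty$, we have $n\to\infty$ and $\lambda_n/R\to\lambda$. Since $\lambda_n>n$, the integrand is at most a constant times $e^{-2t\lambda/\pi}$. Dominated convergence gives
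$$
\langle P^D_tg,g\rangle=\int_0^\infty e^{-t\lambda}\,|Ug(\lambda)|^2\,d\lambda .
$$
Letting $t\downarrow0$ shows that $U$ extends to an isometry. Its kernel is real and symmetric, so $U^*=U$ and $U^2=I$. Polarizing the last display shows that $UP_t^DU$ is multiplication by $e^{-\lambda t}$. ∎
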